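\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The converse of Moser's theorem]{Periodic solutions of prescribed energy\\ near an indefinite equilibrium:\\ the converse of Moser's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the non-degenerate quadratic forms $Q$ for which every Hamiltonian system
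\begin{equation*}
\dot x=J\nabla H(x),\qquad H(x)=Q(x)+O(|x|^3),\qquad x\in\R^{2n},
\end{equation*}
has small periodic solutions on all small positive energy levels. They are exactly the forms covered by Moser's theorem of 1976. For any other $Q$ we construct a smooth $H$ for which no solution of positive energy stays near the origin. If Moser's condition fails for both signs of the energy, $H$ can be taken polynomial, and all solutions staying near the origin have zero energy. In particular, the exceptional alternative in Bartsch's theorem on equilibria of non-zero signature cannot be removed.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}\label{sec1}

This paper deals with the small oscillations of the autonomous Hamiltonian system
\begin{equation}\label{eq:H}
\dot x=J\nabla H(x),\qquad x\in\R^{2n},
\end{equation}
where $J$ is the standard symplectic matrix and $H$ is a $\mathcal C^\infty$ function with $H(x)=Q(x)+O(|x|^3)$ as $x\to0$. The form $Q$, called the quadratic part of $H$, is always assumed non-degenerate, but it may be indefinite. We ask which quadratic parts force \eqref{eq:H} to have periodic solutions of prescribed energy near the origin, whatever the higher order terms may be.

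The known answers are phrased in terms of the linearized system
\begin{equation}\label{eq:lin}
\dot x=Ax,\qquad Ax=J\nabla Q(x),
\end{equation}
and of the spaces $E_\tau=\ker(e^{\tau A}-I)$, $\tau>0$, filled by its $\tau$-periodic solutions. The case $\dim E_\tau=2$, with $Q$ definite on $E_\tau$, is Lyapunov's center theorem \cite{Ly}, and the case of a positive definite $Q$ is due to Weinstein \cite{We}. Moser \cite{Mo} proved a result containing both, which we quote for later use.
\begin{itemize}
\item[(M)] \emph{Let $\R^{2n}=E_\tau\oplus E'$, with $E'$ invariant under $A$, and let $Q$ be positive definite on $E_\tau\neq\{0\}$. Then, for every small $h>0$, the level $H^{-1}(h)$ contains at least $\frac12\dim E_\tau$ periodic orbits with period close to $\tau$, and these orbits tend to the origin as $h\to0$.}
\end{itemize}
He also gave an example in $\R^4$, with $Q$ of signature zero on $E_\tau=\R^4$, which has no non-constant periodic solution.

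It was soon discovered that existence requires much less than definiteness. Given the splitting in (M), let $\sigma(\tau)$ be the signature of $Q$ on $E_\tau$. By the work of Chow and Mallet-Paret \cite{CMP} and of Fadell and Rabinowitz \cite{FR}, the condition $\sigma(\tau)\neq0$ already forces periodic orbits to accumulate at the origin. These results do not prescribe the energy. The closest result to ours is that of Bartsch \cite{Ba}, who proved that, if $\sigma(\tau)\neq0$, one of the following holds:
\begin{itemize}
\item[(B1)] there is a sequence of non-constant periodic orbits in $H^{-1}(0)$ tending to the origin, with periods tending to $\tau$;
\item[(B2)] for every small $h$ with $h\,\sigma(\tau)>0$, the level $H^{-1}(h)$ contains at least $\frac12|\sigma(\tau)|$ periodic orbits near the origin, with period close to $\tau$.
\end{itemize}
To our knowledge, it has remained undecided whether (B2) always holds and, more generally, whether any condition on $Q$ weaker than Moser's gives periodic solutions of prescribed energy. The later extensions of (M) to critical submanifolds \cite{GG,Ke} keep a definiteness assumption.

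Here we answer both questions in the negative, for every $n$ and every pattern of resonances and Jordan blocks. The examples exclude more than periodic solutions with period close to $\tau$. We say that a solution is \emph{confined to $U$} if it is defined and belongs to $U$ for all $t\in\R$. Periodic orbits of any period contained in $U$ are confined to $U$, and so are the motions on any invariant torus in $U$.

\subsection{The two-sided problem}\label{sec1.1}

We begin with the case in which (M) applies neither to $H$ nor to $-H$.

\begin{theorem}\label{th:two}
Assume that there is no $\tau>0$ such that $E_\tau\neq\{0\}$ and $Q$ is definite on $E_\tau$. Then there exist a polynomial $H$ with quadratic part $Q$ and a neighborhood $U$ of the origin such that every solution of \eqref{eq:H} confined to $U$ has zero energy.
\end{theorem}

No assumption is made on the signature. For instance, the theorem applies to
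\begin{equation}\label{eq:Qr}
Q=|z_1|^2+\dots+|z_r|^2-|z_{r+1}|^2-\dots-|z_n|^2,\qquad 1\le r\le n-1,
\end{equation}
for which $\sigma(2\pi)=2(2r-n)$. Hence (B2) can fail even if a single mode out of $n$ has the wrong sign. The simplest example is the quartic Hamiltonian
\begin{equation}\label{eq:example}
H=|z_1|^2+|z_2|^2-|z_3|^2-2|z_2-\bar z_3|^2\Im(z_2z_3)+|z_1|^2\Re\bigl((\bar z_2-z_3)z_1\bigr)
\end{equation}
on $\C^3$. Here $\sigma(2\pi)=2$, and yet all bounded solutions lie in the plane $\{z_1=0,\ z_2=\bar z_3\}$, on which $H=0$; see Remark~\ref{rem:example}.

\subsection{The one-sided problem}\label{sec1.2}

We now prescribe the sign of the energy. The statement for negative levels follows by replacing $H$ with $-H$.

\begin{theorem}\label{th:one}
For a non-degenerate quadratic form $Q$ on $\R^{2n}$, the following are equivalent.
\begin{itemize}
\item[$(i)$] There is $\tau>0$ such that $E_\tau\neq\{0\}$ and $Q$ is positive definite on $E_\tau$.
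\item[$(ii)$] For every $H$ with quadratic part $Q$ and every neighborhood $U$ of the origin, there is $h^*>0$ such that $H^{-1}(h)\cap U$ contains a non-constant periodic orbit for all $h\in(0,h^*)$.
\item[$(iii)$] For every $H$ with quadratic part $Q$ and every neighborhood $U$ of the origin, some solution of positive energy is confined to $U$.
\end{itemize}
\end{theorem}

The new implication is $(iii)\Rightarrow(i)$, and it does not follow from Theorem~\ref{th:two}. Consider, for example, $Q=|z_1|^2+|z_2|^2-2|z_3|^2$. Lyapunov's theorem gives a periodic orbit on each small negative level, so Theorem~\ref{th:two} does not apply, while $\sigma(2\pi)=2$ points to the positive levels. By Theorem~\ref{th:one}, all of these can be free of small periodic orbits.

Two limits of our results should be noted. The Hamiltonians constructed for Theorem~\ref{th:one} are in general only $\mathcal C^\infty$, and we do not know whether they can always be chosen analytic. Moreover, when $(i)$ holds, we do not determine the least possible number of periodic orbits.

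\subsection{Comments on the proofs and outline of the paper}\label{sec1.3}

The $\tau$-periodic solutions of \eqref{eq:lin} with energy $h>0$ fill the set $E_\tau\cap Q^{-1}(h)$. Under Moser's condition this is a compact manifold, and the orbits surviving a perturbation are found as critical points of a function on it. In the indefinite case it is not compact, and on an open manifold critical points can be pushed to infinity, as is well known \cite{Hi}. This suggests the result for bounded periods, but it says nothing about longer orbits. To exclude those too, we need a perturbation whose whole flow is transient.

Our perturbations act in two steps. First, a monotone quantity confines the bounded solutions to a coisotropic submanifold $\{q=0\}$ of codimension two. On this submanifold the conjugate variable $p$ is driven by the other modes, but does not act back on them. We then tune the driving term so close to resonance that $p$ must leave the prescribed neighborhood. Monotone quantities of the kind used in the first step go back to the examples of Cherry \cite{Ch} and Moser \cite{Mo}. For Theorem~\ref{th:two} the functions $q$ and $p$ are linear. For Theorem~\ref{th:one} they cannot always be linear, and $\{q=0\}$ is obtained as a stable manifold.

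Section~\ref{sec2} contains the linear algebra. Theorem~\ref{th:two} is proved in Section~\ref{sec3}, together with a classification of quadratic parts, and Theorem~\ref{th:one} is proved in Section~\ref{sec4}. A transversality lemma needed there is postponed to Appendix~\ref{app}.

\section{Preliminaries}\label{sec2}

In Section~\ref{sec2.1} we fix the notation and describe the spaces $E_\tau$. In Section~\ref{sec2.2} we introduce the coordinates attached to an indefinite frequency.

\subsection{The linearized problem and its periodic solutions}\label{sec2.1}

We write $X_H=J\nabla H$, and we normalize the Poisson bracket by $\dot F=\{F,H\}$. On a symplectic plane with canonical coordinates $(\xi,\eta)$ we set $z=(\xi+i\eta)/\sqrt2$, so that $\dot z=-i\,\partial_{\bar z}H$ and $\{z,\bar z\}=-i$.

By Williamson's theorem \cite{Wi} (see also \cite{BC}), $\R^{2n}$ is a direct sum of $A$-invariant, symplectically orthogonal subspaces. One of them, the \emph{hyperbolic part}, carries no purely imaginary eigenvalue. Each of the others, called a \emph{block}, has a single pair of eigenvalues $\pm i\omega$, $\omega>0$, both of geometric multiplicity one. We call $\omega$ the \emph{frequency} of the block. There are two types of blocks.
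\begin{itemize}
\item An \emph{oscillator} has dimension two, and $Q=\pm\omega|z|^2$ on it. We call it positive or negative according to the sign.
\item A \emph{Jordan block} has dimension at least four.
\end{itemize}
The form $Q$ is the sum of its restrictions to these subspaces. On a sum of blocks we write $A=S+N$ for the decomposition into commuting semisimple and nilpotent parts. Both parts are Hamiltonian, and we write $Q=Q_S+Q_N$ accordingly. The \emph{eigenplane} of a block is the kernel of $N$ in that block.

\begin{lemma}\label{lem:lin}
The following holds.
\begin{itemize}
\item[$(a)$] A bounded solution of \eqref{eq:lin} in the hyperbolic part is zero. A bounded solution in a Jordan block lies in the eigenplane, on which $Q$ vanishes.
\item[$(b)$] The form $Q$ is positive (negative) definite on $E_\tau$ if and only if all blocks with $\omega\tau\in2\pi\Z$ are positive (negative) oscillators. In this case $E_\tau$ has an $A$-invariant complement.
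\end{itemize}
\end{lemma}

\begin{proof}
The claim on the hyperbolic part is clear. In a block, $e^{tS}e^{tN}u$ is bounded if and only if $Nu=0$. In a Jordan block such a vector has the form $u=Nu'$. Up to a constant factor, $Q(u)$ is the symplectic product of $Nu'$ with $Au=Su$, and this vanishes because $N$ is Hamiltonian and $NSu=0$. This proves $(a)$. The space $E_\tau$ is the sum of the eigenplanes of the blocks with $\omega\tau\in2\pi\Z$, and $(b)$ follows.
\end{proof}

\subsection{Coordinates adapted to an indefinite frequency}\label{sec2.2}

We say that two complex-valued functions $q=q_1+iq_2$ and $p=p_1+ip_2$ are \emph{conjugate} if $\{q_a,p_b\}=\delta_{ab}$ and $\{q_1,q_2\}=\{p_1,p_2\}=0$. We write $q\cdot p=\Re(\bar qp)$. If $q,p$ are completed to a system of canonical coordinates, Hamilton's equations for them read $\dot q=\nabla_pH$ and $\dot p=-\nabla_qH$.

\begin{lemma}\label{lem:qp}
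Let $W$ be a sum of blocks of the same frequency $\Omega$, which contains a Jordan block or two oscillators of opposite signs. Then there are conjugate real-linear functions $q,p\colon W\to\C$ such that
\begin{equation}\label{eq:qp}
q\circ S=-i\Omega q,\qquad p\circ S=-i\Omega p,\qquad q\circ N=0.
\end{equation}
If $W$ is a single Jordan block, or consists of exactly two opposite oscillators, then $Q$ vanishes along every bounded solution of \eqref{eq:lin} in $W\cap\{q=0\}$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the complex vector space of real-linear maps $\ell\colon W\to\C$ with $\ell\circ S=-i\Omega\ell$. Brackets of linear functions are constants, and they are invariant under $e^{tS}$. Hence they vanish on $\Lambda\times\Lambda$, and the pairing $(\ell,\ell')\mapsto\{\ell,\bar\ell'\}$ is non-degenerate on $\Lambda$.

We first find $q\in\Lambda\setminus\{0\}$ with $q\circ N=0$ and $\{q,\bar q\}=0$. If $N\neq0$, take $q\neq0$ in both the kernel and the image of the nilpotent map $\ell\mapsto\ell\circ N=\{\ell,Q_N\}$. Writing $q=\{\ell,Q_N\}$, the Jacobi identity gives
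\begin{equation*}
\{q,\bar q\}=-\{\ell,\{\bar q,Q_N\}\}=0.
\end{equation*}
If $N=0$, take $q=z_+-\bar z_-$, where $z_+$ and $z_-$ are the coordinates of a positive and of a negative oscillator.

Next, choose $p\in\Lambda$ with $\{q,\bar p\}=2$. Adding to $p$ a suitable imaginary multiple of $q$, we also get $\{p,\bar p\}=0$. Then $q$ and $p$ are conjugate.

For a Jordan block, the last assertion is Lemma~\ref{lem:lin}$(a)$. For two oscillators it holds because $q=0$ implies $|z_+|=|z_-|$.
\end{proof}

We complete $q,p$ by the coordinate $u'$ in the symplectic subspace $W'=\{q=p=0\}$, and we denote by $\Pi=\{q=0,\ u'=0\}$ the $p$-plane. The condition $q\circ N=0$ says that $Q_N$ does not depend on $p$. Therefore
\begin{equation}\label{eq:NPi}
N|_\Pi=0.
\end{equation}

\section{The two-sided problem}\label{sec3}

In Section~\ref{sec3.1} we reduce Theorem~\ref{th:two} to a statement about a group of resonant modes, which is proved in Section~\ref{sec3.2}. Section~\ref{sec3.3} draws a consequence.

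\subsection{The strategy of the proof}\label{sec3.1}

The next proposition shows that one indefinite frequency is enough to expel any number of modes whose frequencies divide it.

\begin{proposition}\label{prop:null}
Let $W$ be a Jordan block or a pair of opposite oscillators, of frequency $\Omega$, and with quadratic form $Q_W$. Let $m\geq0$, let $k_1,\dots,k_m$ be positive integers, and let $\varepsilon_j\in\{-1,1\}$. On $W\oplus\C^m$ consider
\begin{equation*}
Q=Q_W+\sum_{j=1}^m\varepsilon_j\frac{\Omega}{k_j}|z_j|^2 .
\end{equation*}
Then there are a polynomial $H=Q+O(|x|^4)$ and a bounded neighborhood $U$ of the origin such that $H=0$ along every solution confined to $U$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:two}]
Call a frequency $\Omega$ \emph{maximal} if no frequency equals $k\Omega$ for an integer $k\geq2$. Every frequency has a maximal integer multiple. If $\Omega$ is maximal, then $Q$ is not definite on $E_{2\pi/\Omega}$. By Lemma~\ref{lem:lin}$(b)$, the blocks of frequency $\Omega$ then include a Jordan block or a pair of opposite oscillators. Fix one such block or pair, and call it $W_\Omega$.

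Attach every oscillator not contained in any $W_\Omega$ to one $W_\Omega$ for which $\Omega$ is a multiple of its frequency. Apply Proposition~\ref{prop:null} to each $W_\Omega$ together with the oscillators attached to it. On the hyperbolic part and on the remaining Jordan blocks, keep the Hamiltonian $Q$.

Let $H$ be the sum of these Hamiltonians, and let $U$ be the product of the corresponding neighborhoods, using unit balls in the unperturbed factors. The system is uncoupled. By Proposition~\ref{prop:null} and Lemma~\ref{lem:lin}$(a)$, every summand of $H$ vanishes along a solution confined to $U$.
\end{proof}

\subsection{Escape in the presence of an indefinite frequency}\label{sec3.2}

We prove Proposition~\ref{prop:null}. Let $q,p$ be given by Lemma~\ref{lem:qp}, and denote by $u$ the component in $W$. Put $\zeta_j=z_j$ if $\varepsilon_j=1$, and $\zeta_j=\bar z_j$ if $\varepsilon_j=-1$. Define
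\begin{equation*}
P=\sum_{j=1}^m\zeta_j^{k_j},\qquad g=\sum_{j=1}^m\frac{j}{k_j}|z_j|^2,\qquad\kappa=\max\{1,k_1,\dots,k_m\},
\end{equation*}
and
\begin{equation}\label{eq:Hpol}
H=Q+|q|^2\,q\cdot p+g\,q\cdot P+\frac{g^{\kappa+2}}{\kappa+2}.
\end{equation}
All the added terms have degree at least four. Let $(u(t),z(t))$ be a bounded solution, defined for all $t\in\R$.

First, we claim that $q\equiv0$. By \eqref{eq:qp},
\begin{equation*}
\dot q=-i\Omega q+|q|^2q,\qquad\text{hence}\qquad\frac{\dd}{\dd t}|q|^2=2|q|^4.
\end{equation*}
A non-zero solution of this equation blows up in finite time, and the claim follows.

Second, we compute the remaining variables. On $\{q=0\}$ the vector field of $|q|^2\,q\cdot p$ vanishes, while that of $g\,q\cdot P$ lies in $\Pi$ and has $p$-component $-gP$. So $z$ obeys an autonomous equation, for which the moduli $|z_j|$, and hence $g$, are constant. With $\delta=g^{\kappa+1}$, this equation gives
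\begin{equation*}
\zeta_j(t)^{k_j}=\zeta_j(0)^{k_j}\,e^{-i(\Omega+\varepsilon_jj\delta)t}.
\end{equation*}
By \eqref{eq:NPi}, the function $v=Nu$ solves the linear equation $\dot v=Av$. Since it is bounded, $v(t)=e^{tS}v(0)$, and thus $p(v(t))=ce^{-i\Omega t}$ for some $c\in\C$. Now $\dot p=-i\Omega p+p(v)-gP$, so $\tilde p=e^{i\Omega t}p$ satisfies
\begin{equation}\label{eq:ptilde}
\dot{\tilde p}=c-g\sum_{j=1}^m\zeta_j(0)^{k_j}\,e^{-i\varepsilon_jj\delta t}.
\end{equation}

Third, we claim that
\begin{equation}\label{eq:large}
0<g\le1\quad\Longrightarrow\quad\sup_{t\in\R}|p(t)|\geq m^{-\kappa-1}.
\end{equation}
Indeed, for $g>0$ the numbers $\varepsilon_jj\delta$ are distinct and non-zero. Since $\tilde p$ is bounded, $c=0$, and $\tilde p$ is a trigonometric polynomial. Its supremum is at least the modulus of each of its coefficients, so that
\begin{equation*}
\sup_{t\in\R}|p(t)|\geq\frac{g|z_j|^{k_j}}{j\delta}=\frac{|z_j|^{k_j}}{j\,g^{\kappa}},\qquad j=1,\dots,m.
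\end{equation*}
For some $j$ we have $(j/k_j)|z_j|^2\geq g/m$, and hence $|z_j|^2\geq g/m^2$. As $g/m^2\le1$, this gives $|z_j|^{k_j}\geq(g/m^2)^{\kappa/2}$, and \eqref{eq:large} follows.

We can now conclude. Let $U$ be a bounded neighborhood of the origin, chosen, if $m\geq1$, inside $\{g<1,\ |p|<\frac12m^{-\kappa-1}\}$. A solution confined to $U$ has $q\equiv0$ and, by \eqref{eq:large}, $z\equiv0$. Then $u$ is a bounded solution of \eqref{eq:lin} in $W\cap\{q=0\}$, and $H=Q_W(u)=0$ by Lemma~\ref{lem:qp}. \qed

\begin{remark}\label{rem:example}
For $m=k_1=1$ the last term in \eqref{eq:Hpol} can be omitted. Take $q=z_2-\bar z_3$ and $p=-i(z_2+\bar z_3)$, so that $q\cdot p=-2\Im(z_2z_3)$. What remains of \eqref{eq:Hpol} is then the Hamiltonian \eqref{eq:example}. Bounded solutions still have $q\equiv0$, and \eqref{eq:ptilde} becomes $\dot{\tilde p}=-|z_1(0)|^2z_1(0)$. Hence $z_1\equiv0$, with no smallness assumption. The plane $\{z_1=0,\ q=0\}$ is filled by $2\pi$-periodic solutions, in agreement with (B1).

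Three degrees of freedom are needed for such an example. If $n\le2$ and $A$ has imaginary eigenvalues, the assumption of Theorem~\ref{th:two} leaves only a Jordan block or a pair of opposite oscillators, and the signature is zero.
\hfill$\lhd$
\end{remark}

\subsection{A corollary: classification of the quadratic parts}\label{sec3.3}

To complete the picture, we extend Moser's example in $\R^4$ to all forms with vanishing signatures.

\begin{lemma}\label{lem:zero}
Assume that, for every frequency $\Omega$, the form $Q$ has signature zero on the sum of the blocks of frequency $\Omega$. Then there is a polynomial $H$ of degree at most four, with quadratic part $Q$, whose only bounded solution is the origin.
\end{lemma}

\begin{proof}
It is enough to treat the sum $W\neq\{0\}$ of the blocks of one frequency $\Omega$. We argue by induction on $\dim W$. Take $q,p$ and $W'$ as in Section~\ref{sec2.2}.

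On $\{q=0\}$ the form $Q$ depends only on $u'$, and it defines a form $Q'$ on $W'$. The linear vector field of $Q'$ is the map induced by $A$ on $\{q=0\}/\Pi$, and its semisimple part is $S|_{W'}$. The forms $Q_S+tQ_N$ are all non-degenerate, so $Q$ and $Q_S$ have the same signature, and the same applies on $W'$. Since $Q_S$ has signature zero on the $(q,p)$-space, $Q'$ has signature zero. Let $Q'+K'$ be the Hamiltonian given by the induction hypothesis, with $K'=0$ if $W'=\{0\}$, and set
\begin{equation*}
H=Q+K'(u')+\bigl(|q|^2+|p|^2\bigr)\,q\cdot p.
\end{equation*}
Then $\frac{\dd}{\dd t}|q|^2=2(|q|^2+|p|^2)|q|^2+4(q\cdot p)^2\geq2|q|^4$, so a bounded solution has $q\equiv0$. Consequently $u'$ is a bounded solution for $Q'+K'$, and $u'\equiv0$. Finally, by \eqref{eq:NPi}, $\frac{\dd}{\dd t}|p|^2=-2|p|^4$, which forces $p\equiv0$.
\end{proof}

\begin{corollary}\label{cor:class}
Assume that $A$ has no Jordan blocks in the sense of Section~\ref{sec2.1}. Then exactly one of the following cases occurs.
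\begin{itemize}
\item[$(a)$] The form $Q$ is definite on some $E_\tau\neq\{0\}$. Every $H$ with quadratic part $Q$ has small periodic orbits on all small energy levels of the corresponding sign.
\item[$(b)$] The form $Q$ is definite on no $E_\tau\neq\{0\}$, but $\sigma(\tau)\neq0$ for some $\tau$. Every $H$ with quadratic part $Q$ has non-constant periodic orbits accumulating at the origin, but for some polynomial $H$ all small periodic orbits lie in $H^{-1}(0)$.
\item[$(c)$] One has $\sigma(\tau)=0$ for every $\tau$. Some polynomial $H$ with quadratic part $Q$ has no non-constant periodic orbit.
\end{itemize}
\end{corollary}

\begin{proof}
Case $(a)$ is (M). Case $(b)$ follows from Bartsch's theorem and Theorem~\ref{th:two}. In case $(c)$, a descending induction on the frequencies shows that each of them carries equally many positive and negative oscillators, and Lemma~\ref{lem:zero} applies.
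\end{proof}

\section{The one-sided problem}\label{sec4}

In Section~\ref{sec4.1} we reduce Theorem~\ref{th:one} to the construction of a transient flow on the positive cone of a resonant quadratic form. This construction occupies Sections~\ref{sec4.2} and~\ref{sec4.3}.

\subsection{The strategy of the proof}\label{sec4.1}

The configuration not covered by Proposition~\ref{prop:null} is that of positive oscillators in resonance with a single negative one. Let $k_1,\dots,k_m$ be positive integers, with $m\geq1$, and consider
\begin{equation}\label{eq:Qneg}
Q(z,w)=\sum_{j=1}^m\frac{\Omega}{k_j}|z_j|^2-\Omega|w|^2,\qquad(z,w)\in\C^m\times\C.
\end{equation}
The flow of $Q$ is
\begin{equation*}
\gamma_t(z,w)=\bigl(e^{-i\Omega t/k_1}z_1,\dots,e^{-i\Omega t/k_m}z_m,\,e^{i\Omega t}w\bigr).
\end{equation*}
It defines an action of a circle $\Gamma$. From now on, ``invariant'' without further specification means $\Gamma$-invariant. We set $\mathcal M=\{Q>0\}$. The sets
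\begin{equation}\label{eq:compact}
\{\alpha\le Q\le\beta,\ |w|\le R\},\qquad0<\alpha\le\beta,\quad R>0,
\end{equation}
are compact, and every compact subset of $\mathcal M$ is contained in one of them.

\begin{proposition}\label{prop:K}
There is an invariant $\mathcal C^\infty$ function $K$ on $\mathcal M\cap\{|w|<2\}$ such that no solution of $\dot x=X_K(x)$ is confined to $\{|w|\le1\}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:one}]
The implication $(i)\Rightarrow(ii)$ is (M), in view of Lemma~\ref{lem:lin}$(b)$, and $(ii)\Rightarrow(iii)$ is trivial. We assume that $(i)$ fails and show that $(iii)$ fails.

Let us first consider the form \eqref{eq:Qneg}, with $K$ as in Proposition~\ref{prop:K}. Let $\rho$ be a smooth function of $|w|$ which equals $1$ on $[0,3/2]$ and has compact support in $[0,2)$. Let $(\theta_l)_{l\geq1}$ be a locally finite partition of unity on $(0,+\infty)$ by functions with compact support. Each function $\theta_l(Q)\rho K$ is smooth and has compact support in $\mathcal M$. Choose $c_l>0$ such that $\|c_l\theta_l(Q)\rho K\|_{\mathcal C^l}\le2^{-l}$, and set
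\begin{equation*}
\theta=\sum_{l\geq1}c_l\theta_l,\qquad H=Q+\theta(Q)\,\rho K.
\end{equation*}
Then $\theta>0$ on $(0,+\infty)$, the function $H$ is $\mathcal C^\infty$ on $\C^{m+1}$, and $H-Q$ vanishes on $\{Q\le0\}$ together with all its derivatives.

Since $H$ is invariant, $Q$ is a first integral. Let $x(t)$ be a solution confined to $\{|w|<1\}$, and suppose that $Q=\lambda>0$ along it. Then $K$ is constant along $x(t)$ as well, and
\begin{equation*}
\dot x=\mu X_Q(x)+\theta(\lambda)X_K(x),\qquad\mu=1+\theta'(\lambda)K.
\end{equation*}
So $\gamma_{-\mu t}x(t)$ is, up to a linear change of time, a solution of $\dot x=X_K(x)$ confined to $\{|w|\le1\}$. This contradicts Proposition~\ref{prop:K}. We conclude that $H=Q\le0$ along every solution confined to $\{|w|<1\}$.

Now let $Q$ be an arbitrary form for which $(i)$ fails. Given a positive oscillator of frequency $\omega$, apply Lemma~\ref{lem:lin}$(b)$ with $\tau=2\pi/\omega$. It yields a Jordan block or a negative oscillator whose frequency is an integer multiple of $\omega$. Attach each positive oscillator to one such block. We define a Hamiltonian on each of the resulting factors:
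\begin{itemize}
\item on a Jordan block with its attached oscillators, the one of Proposition~\ref{prop:null};
\item on a negative oscillator with at least one attached oscillator, the one just constructed;
\item on the other negative oscillators and on the hyperbolic part, the form $Q$.
\end{itemize}
The sum of these Hamiltonians has quadratic part $Q$. Every summand is non-positive along a solution confined to a suitable bounded product neighborhood of the origin. Hence $(iii)$ fails.
\end{proof}

\begin{remark}
If there are no Jordan blocks, the function $H-Q$ obtained above is flat at the origin. Thus $H$ has the same Taylor series as $Q$, whose flow does have periodic orbits on all positive levels as soon as there is a positive oscillator.
\hfill$\lhd$
\end{remark}

\subsection{A model flow and its stable manifold}\label{sec4.2}

We start from the invariant functions
\begin{equation*}
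K_0=2\Re\bigl(wP(z)\bigr),\qquad L=-\Im\bigl(wP(z)\bigr),\qquad\text{where}\quad P(z)=\sum_{j=1}^mz_j^{k_j}.
\end{equation*}
Write $\partial P=(\partial_{z_1}P,\dots,\partial_{z_m}P)$. The local flow $\varphi^t$ of $K_0$ preserves $Q$ and is given by
\begin{equation*}
\dot z=-i\,\bar w\,\overline{\partial P(z)},\qquad\dot w=-i\,\overline{P(z)}.
\end{equation*}
A direct computation gives
\begin{equation}\label{eq:L}
\dot L=|P|^2+|w|^2|\partial P|^2,\qquad\frac{\dd}{\dd t}|w|^2=2L.
\end{equation}
In $\mathcal M$ we have $z\neq0$, and hence $\partial P\neq0$. So the equilibria in $\mathcal M$ form the set
\begin{equation*}
Z=\{(z,0):\ z\neq0,\ P(z)=0\},
\end{equation*}
and $\dot L>0$ on $\mathcal M\setminus Z$.

If $m=1$, then $Z$ is empty and $K=K_0$ proves Proposition~\ref{prop:K}. Indeed, the closure of a confined orbit would be compact and flow-invariant, and $\dot L$ would vanish where $L$ attains its maximum on it. From now on $m\geq2$. Then $Z$ is an invariant complex submanifold of real dimension $2m-2$. In particular it is symplectic, and we denote its symplectic form by $\omega_Z$.

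We identify $(z,0)\in Z$ with $z$, and we put $a(z)=|\partial P(z)|$. The linearization $B(z)$ of $X_{K_0}$ at $z\in Z$ is diagonalizable. Its kernel is $T_zZ$, and its other eigenvalues are $\mp a(z)$, with eigenspaces
\begin{equation*}
\Bigl\{\Bigl(\pm\frac{i}{a(z)}\,\bar p\,\overline{\partial P(z)},\ p\Bigr):\ p\in\C\Bigr\}.
\end{equation*}
We denote by $e(z,p)$ the vector above with the upper sign, so that $B(z)e(z,p)=-a(z)e(z,p)$. Let $\Gamma$ act on $Z\times\C$ by $(z,p)\mapsto(\gamma_tz,e^{i\Omega t}p)$, and let $\pi\colon Z\times\C\to Z$ be the projection.

\begin{lemma}\label{lem:stable}
There are an invariant open set $O\subset Z\times\C$ containing $Z\times\{0\}$ and a proper equivariant embedding $\Phi\colon O\to\mathcal M$ such that $\Phi(z,0)=z$ and
\begin{equation}\label{eq:conj}
\varphi^t\bigl(\Phi(z,p)\bigr)=\Phi\bigl(z,e^{-a(z)t}p\bigr),\qquad(z,p)\in O,\quad t\geq0.
\end{equation}
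Moreover, $\Phi$ pulls the symplectic form back to $\pi^*\omega_Z$. In particular, $C=\Phi(O)$ is a closed coisotropic submanifold of $\mathcal M$ of codimension two.
\end{lemma}

\begin{proof}
We first construct $\Phi$ for small $p$ by the parameterization method \cite{CFL}. We look for $\Phi=z+e(z,p)+\psi$, where $\psi$ is a power series in $(p_1,p_2)$ with terms of degree at least two. Let $\mathcal E=p_1\partial_{p_1}+p_2\partial_{p_2}$. Then \eqref{eq:conj} amounts to
\begin{equation}\label{eq:param}
\bigl(a(z)\mathcal E+B(z)\bigr)\psi=-\mathcal R_z\bigl(e(z,\cdot)+\psi\bigr),
\end{equation}
where the polynomial $\mathcal R_z$ is the nonlinear part of $X_{K_0}$ at $z$. On terms of degree $k\geq2$, the operator on the left has eigenvalues $ka(z)$ and $(k\pm1)a(z)$. So \eqref{eq:param} has a unique formal solution. Moreover, the operator has a bounded inverse, depending smoothly on $z$, on the Banach space of such series with summable coefficients. Writing $\psi(\epsilon p)=\epsilon\hat\psi(p)$ turns the right-hand side into $-\epsilon^{-1}\mathcal R_z(\epsilon(e+\hat\psi))$, which is polynomial in $\epsilon$ and vanishes at $\epsilon=0$. By the implicit function theorem, the formal solution converges for small $p$ and is smooth in $(z,p)$. By uniqueness, it is equivariant.

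We extend $\Phi$ by the formula $\Phi(z,p)=\varphi^{-t}\Phi(z,e^{-a(z)t}p)$, with $t$ large, to the open set $O$ on which the right-hand side is defined. Then \eqref{eq:conj} holds, and $Q\circ\Phi=Q\circ\pi$. The map $\Phi$ is an immersion along $Z\times\{0\}$, and hence everywhere by \eqref{eq:conj}. It is injective, because $x=\Phi(z,p)$ determines
\begin{equation*}
z=\lim_{t\to+\infty}\varphi^t(x),\qquad p=\lim_{t\to+\infty}e^{a(z)t}\,w\bigl(\varphi^t(x)\bigr).
\end{equation*}
The pull-back of the symplectic form is preserved by the maps $(z,p)\mapsto(z,e^{-a(z)t}p)$. As $t\to+\infty$, these converge locally in $\mathcal C^1$ to $(z,p)\mapsto(z,0)$. Hence the pull-back equals $\pi^*\omega_Z$. Its kernel has dimension two, which is the codimension of $C$, so $C$ is coisotropic.

It remains to prove that $\Phi$ is proper. Let $x_l=\Phi(z_l,p_l)$ lie in a set \eqref{eq:compact}. Then $z_l$ lies in the compact set $Z'=Z\cap\{\alpha\le Q\le\beta\}$. Fix $\epsilon>0$ such that $Z'\times\{|p|\le\epsilon\}\subset O$. It suffices to consider the case $|p_l|>\epsilon$ for all $l$.

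Along a non-constant orbit in $C$, the function $L$ increases strictly to $0$. So there is $c>0$ with $L\circ\Phi\le-c$ on $Z'\times\{|p|=\epsilon\}$. Define $t_l>0$ by $e^{-a(z_l)t_l}|p_l|=\epsilon$. By \eqref{eq:L}, along $\varphi^t(x_l)$ we have $\frac{\dd}{\dd t}|w|^2\le-2c$ for $t\in[0,t_l]$. Hence $t_l\le R^2/(2c)$, and these orbit segments stay in the compact set \eqref{eq:compact}. Along a subsequence, $t_l\to t$ and $(z_l,p_l)\to(z,p)$. The backward orbit of $\Phi(z,e^{-a(z)t}p)$ is a limit of those segments, so it exists for a time $t$. This means that $(z,p)\in O$.
\end{proof}

We now use the equivariant form of the coisotropic embedding theorem \cite{Go}, \cite[\S39]{GS}. It states that two equivariant coisotropic embeddings of the same presymplectic manifold, for a compact group acting symplectically, are related by an equivariant symplectomorphism between invariant neighborhoods of their images.

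We compare $\Phi$ with the embedding of $O$ as the set $\{q=0\}$ in $O\times\C$, where $q\in\C$ is conjugate to $p$ and $\Gamma$ rotates $q$ in the same way as $p$. This gives an invariant open neighborhood $\mathcal N\subset\mathcal M$ of $C$, with equivariant symplectic coordinates $(\pi,q,p)\in Z\times\C\times\C$, such that
\begin{equation*}
C=\{x\in\mathcal N:\ q(x)=0\}.
\end{equation*}
The first integral $K_0$ vanishes on $Z$, and hence on $C$. By \eqref{eq:conj}, on $C$ we have $\nabla_qK_0=a(\pi)p$. Therefore $K_0=a(\pi)\,q\cdot p+O(|q|^2)$ and
\begin{equation}\label{eq:repel}
\{|q|^2,K_0\}=2q\cdot\nabla_pK_0=2a(\pi)|q|^2+O(|q|^3),
\end{equation}
locally uniformly along $C$.

\subsection{Removal of the equilibria}\label{sec4.3}

We prove Proposition~\ref{prop:K} by modifying $K_0$ in a thin tube around $C$. The contraction along $C$ will be replaced by a drift, while the growth of $|q|$ is kept.

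\emph{The tube.} Let $D=\mathcal M\cap\{|w|\le2\}$. Let $\mathcal N'$ be an invariant open neighborhood of $C$ whose closure in $\mathcal M$ is contained in $\mathcal N$. Consider the set
\begin{equation*}
Y=\partial\mathcal N'\cup\bigl\{x\in\overline{\mathcal N'}\setminus C:\ \{|q|^2,K_0\}(x)\le0\bigr\}.
\end{equation*}
By \eqref{eq:repel}, $Y$ is closed in $\mathcal M$, and it is disjoint from $C$. Since the sets \eqref{eq:compact} are compact, there is a smooth function $\eta\colon(0,+\infty)\to(0,+\infty)$ such that $|q|^2>\eta(Q)$ on $Y\cap D$. Define
\begin{equation*}
s=\frac{|q|^2}{\eta(Q)},\qquad T=\{x\in\mathcal N'\cap D:\ s(x)\le1\}.
\end{equation*}
Then $T$ is invariant, closed in $\mathcal M$, and contains $C\cap D$. Moreover,
\begin{equation}\label{eq:tube}
\{|q|^2,K_0\}>0\qquad\text{on }T\setminus C.
\end{equation}

\emph{The drift.} By Lemma~\ref{lem:FG} in the Appendix, there are smooth functions $G\colon Z\to\R$ and $F\colon Z\to\C$ such that $G$ is invariant, $F\circ\gamma_t=e^{i\Omega t}F$, and $F$ does not vanish identically along any orbit of the Hamiltonian flow $\phi^t$ of $G$ on $Z$. This flow is complete, because it preserves the compact sets $Z\cap\{Q=\lambda\}$. The function
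\begin{equation*}
f(z)=\sup_{t\in\R}\Bigl|\int_0^tF(\phi^{t'}z)\,\dd t'\Bigr|\in(0,+\infty]
\end{equation*}
is lower semicontinuous, so it has a positive lower bound on each compact subset of $Z$. Since $C$ is closed in $\mathcal M$, the number
\begin{equation*}
r(\lambda)=\max\{|p(x)|:\ x\in C\cap D,\ Q(x)=\lambda\}
\end{equation*}
is locally bounded for $\lambda>0$. Multiplying $F$ by a sufficiently large smooth positive function of $Q|_Z$, we can thus assume that
\begin{equation}\label{eq:drift}
f(z)>2r(Q(z))\qquad\text{for every }z\in Z.
\end{equation}

\emph{The function $K$.} Let $\chi\colon[0,+\infty)\to[0,1]$ be smooth, with $\chi(0)=0$, $\chi>0$ on $(0,+\infty)$, and $\chi=1$ on $[1/2,+\infty)$. On $\mathcal M\cap\{|w|<2\}$ we define
\begin{equation*}
K=\begin{cases}
\,\chi(s)K_0+(1-\chi(s))K_1&\text{in }T,\\
\,K_0&\text{elsewhere,}
\end{cases}
\qquad\text{where}\quad K_1=q\cdot F(\pi)+G(\pi).
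\end{equation*}
This function is smooth and invariant. The function $|q|^2$ commutes with $Q$, being invariant, and so it commutes with $s$. It also commutes with $K_1$, which does not depend on $p$. By \eqref{eq:tube}, at points with $|w|<2$ we then have
\begin{equation}\label{eq:mono}
\{|q|^2,K\}=\chi(s)\{|q|^2,K_0\}>0\qquad\text{on }T\setminus C.
\end{equation}
Along $C$, both $\chi(s)$ and its differential vanish. So $X_K=X_{K_1}$ there, that is,
\begin{equation}\label{eq:onC}
\dot q=0,\qquad\dot\pi=X_G(\pi),\qquad\dot p=-F(\pi)\qquad\text{on }C.
\end{equation}

\emph{Conclusion.} Suppose that a solution of $\dot x=X_K(x)$ is confined to $\{|w|\le1\}$, and let $\lambda>0$ be the value of $Q$ along it. The closure $\mathcal X$ of its orbit is a compact subset of $\{Q=\lambda,\ |w|\le1\}$, invariant under the flow of $K$.

Assume first that $\mathcal X\cap T=\emptyset$. Then $K=K_0$ near $\mathcal X$. At a point where $L|_{\mathcal X}$ is maximal we have $\dot L=0$. This point lies in $Z\subset T$, which is a contradiction.

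Hence $\mathcal X\cap T$ is non-empty and compact. Let $x_0$ minimize $|q|$ on it. If $q(x_0)\neq0$, then by \eqref{eq:mono} the backward orbit of $x_0$ contains points of $\mathcal X\cap T$ with smaller $|q|$. Therefore $x_0\in C$. By \eqref{eq:onC}, and since $C$ is closed, the whole orbit of $x_0$ lies in $C\cap D\cap\{Q=\lambda\}$. Along it,
\begin{equation*}
\Bigl|\int_0^tF\bigl(\phi^{t'}\pi(x_0)\bigr)\,\dd t'\Bigr|=|p(t)-p(0)|\le2r(\lambda)\qquad\text{for every }t\in\R.
\end{equation*}
As $Q(\pi(x_0))=\lambda$, this contradicts \eqref{eq:drift}. Proposition~\ref{prop:K} is proved. \qed

\appendix

\section{The choice of the driving term}\label{app}

We keep the notation of Section~\ref{sec4}, and we regard $Z$ as a subset of $\C^m\setminus\{0\}$.

\begin{lemma}\label{lem:FG}
There are an invariant smooth function $G\colon Z\to\R$ and a smooth function $F\colon Z\to\C$, with $F\circ\gamma_t=e^{i\Omega t}F$, such that $F$ does not vanish identically along any orbit of the Hamiltonian flow of $G$ on $Z$.
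\end{lemma}

\begin{proof}
Put $y_j=z_j^{k_j}$, so that $\bar y_j\circ\gamma_t=e^{i\Omega t}\bar y_j$. Given an invariant $G$, we call $z\in Z$ a \emph{relative equilibrium} if $X_G(z)$ is tangent to the $\Gamma$-orbit of $z$, that is, if $\dd G\in\R\,\dd Q$ on $T_zZ$.

We first choose $G$ so that there are few relative equilibria. For $\mathcal I\subset\{1,\dots,m\}$, let $Z_{\mathcal I}$ be the set of points of $Z$ whose non-zero coordinates are exactly those with index in $\mathcal I$. It is a complex submanifold, on which $\Gamma$ acts with constant finite isotropy. Hence $\mathcal B_{\mathcal I}=Z_{\mathcal I}/\Gamma$ is a manifold, and $\dd Q\neq0$ on it.

Let $\mathcal G$ be the real span of the invariant functions $|z_j|^2$, $\Re(y_j\bar y_l)$ and $\Im(y_j\bar y_l)$. A vector tangent to $Z_{\mathcal I}$ and annihilated by all their differentials preserves the moduli $|z_j|$, and changes the arguments of all $y_j$, $j\in\mathcal I$, at the same rate. So it is tangent to the $\Gamma$-orbit. Thus the differentials of the elements of $\mathcal G$ span every cotangent space of $\mathcal B_{\mathcal I}$.

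By the parametric transversality theorem, for almost every $G\in\mathcal G$ and for every $\mathcal I$, the section $\dd G$ of the bundle $T^*\mathcal B_{\mathcal I}/\R\,\dd Q$ is transverse to zero. This bundle has rank $\dim\mathcal B_{\mathcal I}-1$. Fix such a $G$. Then every relative equilibrium lies on the $\Gamma$-orbit of a point belonging to one of countably many smooth arcs in $Z$.

We now choose $F$. Let $I=(I_1,\dots,I_d)$ be real polynomials generating the ring of invariant polynomials on $\C^m$; they separate the $\Gamma$-orbits. Let $\mathcal F$ be the finite-dimensional complex vector space of the functions
\begin{equation*}
F=\sum_{j=1}^m\bar y_j\,R_j(I),
\end{equation*}
where the $R_j$ are complex polynomials of degree less than $m$. All these functions satisfy $F\circ\gamma_t=e^{i\Omega t}F$. At each point of $Z$ some $y_j$ is non-zero. So, by Lagrange interpolation, the elements of $\mathcal F$ take arbitrary values at any $m$ or fewer points of $Z$ lying on distinct $\Gamma$-orbits.

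We apply parametric transversality twice more. On each of the above arcs, almost every $F\in\mathcal F$ is transverse to $0\in\C$, and therefore has no zero. Hence almost every $F$ is non-zero at all relative equilibria.

Next, let $\phi^t$ be the flow of $G$. For rational $\delta>0$, let $Z^\delta$ be the open set of those $z\in Z$ for which $z,\phi^\delta z,\dots,\phi^{(m-1)\delta}z$ lie on distinct $\Gamma$-orbits. For almost every $F\in\mathcal F$, the map
\begin{equation*}
Z^\delta\to\C^m,\qquad z\mapsto\bigl(F(z),F(\phi^\delta z),\dots,F(\phi^{(m-1)\delta}z)\bigr),
\end{equation*}
is transverse to $0$. Since $\dim Z=2m-2<2m$, it has no zero.

Fix an $F$ with all these countably many properties. If $z$ is a relative equilibrium, then $F(z)\neq0$. If it is not, then $\phi^tz$ does not belong to the $\Gamma$-orbit of $z$ for small $t\neq0$. As $\phi^t$ commutes with $\Gamma$, it follows that $z\in Z^\delta$ for small $\delta$, and $F$ is non-zero somewhere on the orbit of $z$.
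\end{proof}

\end{document}
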